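\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Quasi-lattice orders on HNN extensions]{Quasi-lattice orders and amenability for arbitrary HNN extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef, Raeburn and Tolich found sufficient conditions for an HNN extension of a quasi-lattice ordered group to be quasi-lattice ordered, and showed that amenability then passes to the extension. We give necessary and sufficient conditions, with no hypothesis on the associated subgroups or on the isomorphism between them. We also show that an extension can be quasi-lattice ordered without inheriting amenability or nuclearity, and that the only obstruction lies in the subalgebras over the edge groups of the Bass--Serre tree. In particular, both properties are inherited when the associated subgroups are amenable.
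\end{abstract}

\maketitle

\section{Introduction}

Nica \cite{N} attached a universal and a reduced $C^*$-algebra to each quasi-lattice ordered group $(G,P)$, and called $(G,P)$ amenable when the two agree. The Baumslag--Solitar groups provide important examples \cite{Sp,CaHR}. They led an Huef, Raeburn and Tolich \cite{aHRT} to study the HNN extension $G^*$ determined by an isomorphism $\phi:A\to B$ between subgroups of $G$, ordered by the monoid $P^*$ generated by $P$ and the stable letter. Under three hypotheses, labelled (A1)--(A3) below, they proved that $(G^*,P^*)$ is quasi-lattice ordered and that it is amenable if $(G,P)$ is \cite[Theorems~4.1 and~5.1]{aHRT}.

Two later papers are close to this one. First, an Huef, Nucinkis, Sehnem and Yang \cite{aHNSY} relaxed the controlled maps of \cite{LR,aHRT} to allow infinite descending chains, and obtained nuclearity for a class of weakly quasi-lattice ordered one-relator HNN extensions. Second, Chen and Li \cite{ChL} gave criteria for the right LCM property and for nuclearity for graphs of totally ordered groups whose edge maps preserve or reverse the order. In all of this work the analysis rests on the height map $G^*\to\Z$ behaving like a controlled map.

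Here $A$, $B$ and $\phi$ are arbitrary. Theorem~\ref{thm-ql} characterises, in terms of subsets of $G$, the extensions which are quasi-lattice ordered. For totally ordered and lattice-ordered groups the answer is simple: (A1)--(A3) are necessary unless $B=G$, and two other conditions take their place when $B=G$ (Theorem~\ref{thm-lattice}). For $(\Z^n,\N^n)$ we obtain a complete list (Corollary~\ref{cor-Zn}), which for $n=1$ is due to Spielberg \cite{Sp}. The general criterion involves an infinite family of sets. Proposition~\ref{prop-universal} indicates why: the question for HNN extensions with $P$ a free monoid already contains the same question for a very general class of graded monoids.

One would like every quasi-lattice ordered HNN extension of an amenable pair to be amenable. This is false, even for an inner automorphism of the free group $\F_2$ (Example~\ref{ex-counter}). Theorem~\ref{thm-tree} gives a necessary and sufficient condition for amenability to be inherited, and another for nuclearity. Its proof uses the Bass--Serre tree, and applies when the height map does not preserve least upper bounds. Theorem~\ref{thm-inherit} says that both properties are inherited if $A$ is amenable, and also if $\phi^{-1}(B\cap PP^{-1})\subseteq PP^{-1}$. The second case contains \cite[Theorem~5.1]{aHRT}. To prove it we remove all the conditions on minimal elements and descending chains from the controlled-map theorems of \cite{aHRT,aHNSY} (Theorem~\ref{thm-control}).

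\section{Preliminaries}

Let $P$ be a submonoid of a discrete group $G$ with $P\cap P^{-1}=\{e\}$, and write $x\leq y$ when $y\in xP$. An \emph{upper set} is a subset $I\subseteq G$ with $IP=I$. A \emph{cone} is a set which is either empty or of the form $gP$. By \cite[Lemma~7]{CrL} and left invariance, $(G,P)$ is quasi-lattice ordered exactly when the intersection of any two cones is a cone. As in \cite{aHNSY}, it is \emph{weakly quasi-lattice ordered} if $pP\cap qP$ is a cone for all $p,q\in P$. We then write $pP\cap qP=(p\vee q)P$, or $p\vee q=\infty$ if the intersection is empty.

Suppose that $(G,P)$ is weakly quasi-lattice ordered. A representation $W$ of $P$ by isometries is \emph{covariant} if $W_pW_p^*W_qW_q^*=W_{p\vee q}W_{p\vee q}^*$, where $W_\infty=0$. The universal covariant representation $w$ generates $C^*(G,P)=\clsp\{w_pw_q^*\}$. The representation $T_p\epsilon_x=\epsilon_{px}$ on $\ell^2(P)$ gives a homomorphism $\pi_T$ onto $C_r^*(G,P)$, and $(G,P)$ is \emph{amenable} if $\pi_T$ is faithful. These notions depend only on the monoid $P$.

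Given an isomorphism $\phi:A\to B$ between subgroups of $G$, put
\[
G^*=\langle G,t\mid t^{-1}at=\phi(a),\ a\in A\rangle .
\]
Let $P^*$ be the submonoid generated by $P$ and $t$, and $M$ the submonoid generated by $G$ and $t$. The \emph{height map} $\theta:G^*\to\Z$ vanishes on $G$ and sends $t$ to $1$. We have $M\cap\ker\theta=G$ and $P^*\cap\ker\theta=P$, and hence $P^*\cap P^{*-1}=\{e\}$.

The Bass--Serre tree \cite{Se} has vertex set $G^*/G$ and edge set $G^*/A$. We direct the edge $xA$ from $xG$ to $xtG$, so that height increases by one along each edge. We write $o$ for the vertex $G$, and $v\preceq v'$ if there is a directed path from $v$ to $v'$. The following facts hold because this graph is a tree.
\begin{enumerate}
\item[(T1)] We have $xG\preceq yG$ if and only if $y\in xM$. The set $M\setminus G$ is the disjoint union of the sets $gtM$ over $gA\in G/A$. The edges ending at $yG$ start at the distinct vertices $ygt^{-1}G$ for $gB\in G/B$.
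\item[(T2)] If $v\preceq v_i\preceq v'$ for $i=1,2$, then $v_1$ and $v_2$ lie on the path from $v$ to $v'$, and so are comparable.
\item[(T3)] If $xM\cap x'M\neq\emptyset$, then some vertex $yG$ is reached from $xG$ and $x'G$ by directed paths with no common edge. Such a vertex is unique, being the highest point of the geodesic from $xG$ to $x'G$, and $xM\cap x'M=yM$.
\end{enumerate}

\section{Join-preserving maps and amenability}

The next theorem keeps only the first axiom for a controlled map in \cite[Definition~3.1]{aHRT} and \cite[Definition~3.6]{aHNSY}.

\begin{thm}\label{thm-control}
Let $(G,P)$ and $(K,Q)$ be weakly quasi-lattice ordered, with $K$ an amenable group. Let $\mu:G\to K$ be a homomorphism with kernel $N$ such that $\mu(P)\subseteq Q$ and
\[
\mu(p\vee q)=\mu(p)\vee\mu(q)\quad\text{whenever $p,q\in P$ and $p\vee q<\infty$.}
\]
If $(N,N\cap P)$ is amenable, then so is $(G,P)$. Moreover, $C^*(G,P)$ is nuclear if and only if $C^*(N,N\cap P)$ is nuclear.
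\end{thm}

The lemmas leading to the proof will be used again in \S\ref{sec-amen}. Throughout this section $(G,P)$ is weakly quasi-lattice ordered. To handle amenability and nuclearity together we tensor with an auxiliary algebra, as in the appendix of \cite{aHNSY}.

Fix a unital $C^*$-algebra $C\subseteq B(\cK)$. Put $\cA=C\otimes_{\max}C^*(G,P)$, and let $\Lambda=\id\otimes\pi_T$ be its representation on $\cK\otimes\ell^2(P)$. Each subgroup $H$ of $G$ gives a $C^*$-subalgebra
\[
\cA_H=\clsp\{cw_pw_q^*:c\in C,\ p,q\in P,\ pq^{-1}\in H\},
\]
which we denote by $C^*(G,P)_H$ when $C=\C$. We call $H$ \emph{$C$-regular} if $\Lambda$ is faithful on $\cA_H$, and call $(G,P)$ \emph{$C$-amenable} if $G$ is $C$-regular. Thus $\C$-amenable means amenable.

Let $\pi$ be a unital representation of $\cA$ and $U$ a unitary representation of $G$. Since $p\mapsto\pi(w_p)\otimes U_p$ is covariant, there is a representation $\pi\otimes U$ of $\cA$ sending $cw_pw_q^*$ to $\pi(cw_pw_q^*)\otimes U_{pq^{-1}}$. When $U$ is a permutation representation, the diagonal entry of $\pi\otimes U$ at a point with stabiliser $H$ is $\pi\circ E_H$, where $E_H$ fixes $cw_pw_q^*$ if $pq^{-1}\in H$ and annihilates it otherwise. Taking $\pi$ faithful and the action on $G/H$ shows that $E_H$ is a well-defined conditional expectation onto $\cA_H$. We write $E=E_{\{e\}}$.

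The commutative algebra $C^*(G,P)_{\{e\}}$ is the closure of a directed union of finite-dimensional algebras spanned by projections $w_pw_p^*$, and the $T_pT_p^*$ are linearly independent. Hence $\pi_T$ is faithful on it, and $\{e\}$ is $C$-regular. Since $\Lambda(E(a))$ is the diagonal part of $\Lambda(a)$, a positive element $a$ satisfies $\Lambda(a)=0$ if and only if $E(a)=0$. As $E\circ E_H=E$, we deduce that
\begin{equation}\label{eq-regular}
a\geq0,\ \Lambda(a)=0\text{ and $H$ is $C$-regular}\quad\Longrightarrow\quad E_H(a)=0.
\end{equation}

\begin{lemma}\label{lem-coamenable}
Let $H$ be a subgroup of $G$, and $N$ a normal subgroup of $H$ with $H/N$ amenable. If $N$ is $C$-regular, then so is $H$. In particular, amenable subgroups are $C$-regular.
\end{lemma}

\begin{proof}
Let $\pi$ be a faithful representation of $\cA$ on $\cH$, and let $U$ be the permutation representation on $\ell^2(G/N)$. Restricting $\pi\otimes U$ to $\cH\otimes\ell^2(H/N)$ gives a homomorphism $\delta:\cA_H\to\pi(\cA_H)\otimes_{\min}C_r^*(H/N)$. Suppose that $a\in\cA_H$ is positive and $\Lambda(a)=0$. Every diagonal entry of $\delta(a)$ is $\pi(E_N(a))$, which is zero by \eqref{eq-regular}, so $\delta(a)=0$. The trivial representation of $H/N$ extends to a character $\chi$ of $C_r^*(H/N)$, and $\pi(a)=(\id\otimes\chi)(\delta(a))=0$.
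\end{proof}

The next lemma is a form of a known fact about Fell bundles (see \cite{AEK}).

\begin{lemma}\label{lem-nuclear}
For a subgroup $H$ of $G$ the following are equivalent:
\begin{enumerate}
\item $H$ is $C$-regular for every $C$;
\item $C^*(G,P)_H$ is nuclear;
\item $R:=\pi_T(C^*(G,P)_H)$ is nuclear.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C^*(G,P)_H$ is the range of a conditional expectation, we have $\cA_H=C\otimes_{\max}C^*(G,P)_H$. The restriction of $\Lambda$ factors through the minimal tensor product, so (1) implies (2). Nuclearity passes to quotients, so (2) implies (3).

Assume (3). To get (1) it suffices to show that $\pi_T$ is faithful on $C^*(G,P)_H$. Let $\pi$ be a faithful representation of $C^*(G,P)$ on $\cH$, and let $\lambda,\rho$ be the left and right regular representations of $G$. By \eqref{eq-regular} for the trivial subgroup, $\pi_T\otimes\lambda$ and $\pi\otimes\lambda$ vanish on $\ker\pi_T$. They therefore induce a homomorphism $\alpha:R\to R\otimes_{\min}C_r^*(G)$ and a representation $\beta$ of $R$ which commutes with $1\otimes\rho$. By nuclearity, $\beta$ and $1\otimes\rho$ combine to a representation of $R\otimes_{\min}C_r^*(G)$. Its composition with $\alpha$ sends $T_pT_q^*$ to $\pi(w_pw_q^*)\otimes\lambda_{pq^{-1}}\rho_{pq^{-1}}$. Restricting to $\cH\otimes\epsilon_e$ shows that $\pi$ factors through $\pi_T$ on $C^*(G,P)_H$.
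\end{proof}

\begin{lemma}\label{lem-down}
Let $\mu$ be an order-preserving homomorphism from $(G,P)$ to a partially ordered group. Put $N=\ker\mu$ and $P_0=N\cap P$. Then $(N,P_0)$ is weakly quasi-lattice ordered, and $C^*(N,P_0)$ is nuclear if $C^*(G,P)$ is.
\end{lemma}

\begin{proof}
If $p\in P$ and $p\leq z\in P_0$, then $p\in P_0$. This gives the first assertion. It also shows that the restriction of $\pi_T(C^*(G,P)_N)$ to the reducing subspace $\ell^2(P_0)$ is $C_r^*(N,P_0)$. If $C^*(G,P)$ is nuclear, then so is the range $C^*(G,P)_N$ of $E_N$, and hence so is its quotient $C_r^*(N,P_0)$. Now apply Lemma~\ref{lem-nuclear} to $(N,P_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-control}]
Put $P_0=N\cap P$. By the three lemmas, it suffices to assume that $(N,P_0)$ is $C$-amenable and prove that $N$ is a $C$-regular subgroup of $G$. We decompose $\cA_N$ as in \cite{LR,aHRT}. For $k\in Q$ let
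\[
\cB_k=\clsp\{cw_pw_q^*:\mu(p)=\mu(q)=k\}.
\]
Covariance and the hypothesis on $\mu$ give $\cB_k\cB_l\subseteq\cB_{k\vee l}$, where $\cB_\infty=\{0\}$. If $F\subseteq Q$ is finite and contains all existing joins of its elements, then $\sum_{k\in F}\cB_k$ is a $C^*$-algebra. This follows by induction on removing a minimal element of $F$, because the sum of a $C^*$-subalgebra and a closed ideal is closed. These algebras form a directed family with dense union in $\cA_N$, so it is enough to see that $\Lambda$ is faithful on each.

The restriction of $w$ to $P_0$ is covariant for $(N,P_0)$, and gives a surjection $C\otimes_{\max}C^*(N,P_0)\to\cB_e$. Its composition with $b\mapsto\Lambda(b)|_{\cK\otimes\ell^2(P_0)}$ is faithful by assumption. Hence the latter map is faithful on $\cB_e$.

Suppose that $\Lambda(\sum_{l\in F}b_l)=0$, where the $b_l\in\cB_l$ are not all zero, and choose $k$ minimal with $b_k\neq0$. Let $x,y\in P\cap\mu^{-1}(k)$. If $\mu(q)\not\leq k$, then $T_q^*T_y$ vanishes on $\ell^2(P_0)$. So $\Lambda(w_x^*b_lw_y)$ vanishes on $\cK\otimes\ell^2(P_0)$ for all $l\neq k$, and hence also for $l=k$. On the other hand, if $\mu(p)=k$, then $w_x^*w_p$ is either zero or $w_{x^{-1}(x\vee p)}w^*_{p^{-1}(x\vee p)}$, which lies in $\cB_e$ because $\mu(x\vee p)=k$. The same applies to $y$, and so $w_x^*b_kw_y\in\cB_e$. Thus $w_x^*b_kw_y=0$ for all such $x,y$. It follows that $\cB_kb_k\cB_k=\{0\}$, and then $b_k=0$, a contradiction.
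\end{proof}

\section{Quasi-lattice orders on HNN extensions}

From now on $(G,P)$ is quasi-lattice ordered and $\phi:A\to B$ is any isomorphism between subgroups of $G$. For an upper set $I\subseteq G$ define
\[
\Phi(I)=\phi(I\cap A)P.
\]
Let $\cI$ be the smallest family of upper sets which contains $P$ and is closed under $\Phi$ and left translations. Two upper sets are \emph{linked} if some finite sequence of these operations, applied to both, produces sets which meet.

We will refer to the following conditions.
\begin{enumerate}
\item[(N)] $\phi^{-1}(B\cap PP^{-1})\subseteq PP^{-1}$.
\item[(D)] For each $h\in G$, any two elements of $D_h:=\{a\in A:\phi(a)\leq h\}$ have a common upper bound in $D_h$.
\item[(W)] $P\cap\Phi(pP)$ is a cone for every $p\in P$.
\end{enumerate}
After left translation, the hypotheses of \cite[Theorem~4.1]{aHRT} take the following form.
\begin{enumerate}
\item[(A1)] $\phi(A\cap P)=B\cap P$.
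\item[(A2)] Every nonempty set $A\cap gP$ has a least element.
\item[(A3)] If $b,b'\in B$ and $bP\cap b'P=gP$, then $g\in B$.
\end{enumerate}

\begin{thm}\label{thm-ql}
The pair $(G^*,P^*)$ is quasi-lattice ordered if and only if the following hold for all $I,J\in\cI$.
\begin{enumerate}
\item[(H1)] $P\cap I$ is a cone, and $\Phi(I)\cap g\Phi(J)$ is a cone for every $g\in G\setminus B$.
\item[(H2)] If $I\cap J\neq\emptyset$ and $\Phi(I),\Phi(J)$ are linked, then $\Phi(I)\cap\Phi(J)=\Phi(I\cap J)\neq\emptyset$.
\item[(H3)] If $I\cap J=\emptyset$, then $\Phi(I)\cap\Phi(J)$ is a cone, and there is at most one coset $gA$ for which $\Phi(g^{-1}I)$ and $\Phi(g^{-1}J)$ are linked.
\end{enumerate}
If \textup{(N)} holds, as it does whenever $G=PP^{-1}$, then $(G^*,P^*)$ is quasi-lattice ordered if and only if \textup{(H1)} and \textup{(D)} hold.
\end{thm}

We say that $(G,P)$ is \emph{lattice-ordered} if $G=PP^{-1}$ and $gPg^{-1}=P$ for all $g\in G$. Total orders are only required to be left invariant.

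\begin{thm}\label{thm-lattice}
Suppose that $(G,P)$ is totally ordered or lattice-ordered. Then $(G^*,P^*)$ is quasi-lattice ordered if and only if either \textup{(A1)--(A3)} hold, or $B=G$ and both \textup{(D)} and \textup{(W)} hold. Each alternative is sufficient for every quasi-lattice ordered group $(G,P)$.
\end{thm}

The proofs need four lemmas. The first takes the place of the normal forms used in \cite{Sp,aHRT}. For an upper set $I$ and $z\in M$, put $I[z]=z^{-1}IP^*\cap G$.

\begin{lemma}\label{lem-slice}
For $g\in G$ and $z,z'\in M$ we have $I[g]=g^{-1}I$, $I[t]=\Phi(I)$, $I[zz']=I[z][z']$ and
\begin{equation}\label{eq-slice}
IP^*\cap zM=zI[z]P^*.
\end{equation}
Consequently $\cI=\{P[z]:z\in M\}$, and upper sets $I,J$ are linked if and only if $IP^*\cap JP^*\neq\emptyset$.
\end{lemma}

\begin{proof}
Since $IP^*\cap G=I$, the assertions for $z=g$ are clear. An element of $IP^*$ of positive height has the form $itx$ with $i\in I$ and $x\in P^*$. By (T1) it lies in $tM$ exactly when $i\in A$, and then it equals $t\phi(i)x$. Thus $IP^*\cap tM=t\Phi(I)P^*$, which gives the assertions for $z=t$. If \eqref{eq-slice} holds for $z$ and $z'$ and all upper sets, then
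\[
IP^*\cap zz'M=z\big(I[z]P^*\cap z'M\big)=zz'I[z][z']P^*.
\]
Intersecting with $zz'G$ gives $I[zz']=I[z][z']$, and \eqref{eq-slice} follows by induction. For the last assertion, note that $z\in IP^*$ if and only if $e\in I[z]$.
\end{proof}

\begin{lemma}\label{lem-ND}
If \textup{(N)} holds, then linked upper sets meet. If \textup{(D)} holds, then so does \textup{(N)}, and all upper sets $I,J$ satisfy $\Phi(I)\cap\Phi(J)=\Phi(I\cap J)$ and $IP^*\cap JP^*=(I\cap J)P^*$.
\end{lemma}

\begin{proof}
Condition (N) says that $a,a'\in A$ have a common upper bound whenever $\phi(a),\phi(a')$ do, and so it follows from (D). We have $h\in\Phi(I)$ if and only if $D_h$ meets $I$. Let $h\in\Phi(I)\cap\Phi(J)$, and choose $a\in D_h\cap I$ and $a'\in D_h\cap J$. Under (N) they have a common upper bound, which lies in $I\cap J$; the first assertion follows by induction. Under (D) the upper bound can be taken in $D_h$, so $h\in\Phi(I\cap J)$. Then $I[z]\cap J[z]=(I\cap J)[z]$ for all $z\in M$, which gives the last formula.
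\end{proof}

\begin{lemma}\label{lem-A}
Conditions \textup{(A1)--(A3)} hold if and only if \textup{(D)} holds and $\Phi(gP)$ is a cone for every $g\in G$.
\end{lemma}

\begin{proof}
Assume (A1)--(A3), so that $\phi$ is an order isomorphism. By (A3) the set $\phi(D_h)=B\cap hP^{-1}$ is closed under least upper bounds, giving (D). If $a$ is the least element of $A\cap gP$, then $\Phi(gP)=\phi(a)P$.

For the converse, observe that if $\Phi(gP)$ is a nonempty cone, then its least element is $\phi(a_g)$ for some $a_g\in A\cap gP$. For $a\in A\cap P$ we have $\phi(a_ea)\in\Phi(P)=\phi(a_e)P$, and so $\phi(a)\in P$. Thus $\phi$ preserves order. Suppose that $\phi(a)P\cap\phi(a')P=hP$. By (D) there is $a''\in A$ with $a''\geq a,a'$ and $\phi(a'')\leq h$. Since $\phi$ preserves order, $\phi(a'')=h$, and this proves (A3). If $\phi(a)\in P$ and $a'=e$, then $h=\phi(a)$ and $a=a''\geq e$. This proves (A1). Now $a_g$ is the least element of $A\cap gP$, and (A2) holds.
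\end{proof}

\begin{lemma}\label{lem-weak}
Suppose that \textup{(D)} and \textup{(W)} hold. Then $P\cap P[gz]$ is a cone for all $g\in G$ and $z\in P^*$, and $(G^*,P^*)$ is weakly quasi-lattice ordered.
\end{lemma}

\begin{proof}
Suppose that $I$ is an upper set and $P\cap I$ is a cone. For $p\in P$, the set $P\cap I[p]=p^{-1}(pP\cap P\cap I)$ is a cone. Since $P\subseteq\Phi(P)$, Lemma~\ref{lem-ND} gives $P\cap I[t]=P\cap\Phi(P\cap I)$, which is a cone by (W). The first assertion follows by induction, starting from $I=g^{-1}P$.

Let $x,y\in P^*$ have a common upper bound. By (T2) we may assume that $xG\preceq yG$. Then $y=y'z$ with $y',z\in P^*$ and $y'G=xG$, so $x^{-1}y=gz$ for some $g\in G$. By \eqref{eq-slice} and Lemma~\ref{lem-ND}, $xP^*\cap yP^*=y(P[gz]\cap P)P^*$, and this is a cone in $G^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ql}]
Write $X(I,J)=IP^*\cap JP^*$. Then $X(I,J)\cap G=I\cap J$, and \eqref{eq-slice} gives
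\begin{equation}\label{eq-step}
X(I,J)\cap gtM=gt\,X\big(\Phi(g^{-1}I),\Phi(g^{-1}J)\big).
\end{equation}

Suppose that $(G^*,P^*)$ is quasi-lattice ordered. Let $I=P[u]$ and $J=P[v]$ be linked, where $u,v\in M$. By \eqref{eq-slice}, $X(I,J)=u^{-1}P^*\cap v^{-1}P^*\cap M$. So $u^{-1}P^*\cap v^{-1}P^*=zP^*$ for some $z$, and $X(I,J)=zP^*\cap M$. For $y\in X(I,J)$, both $zG$ and $o$ lie between $u^{-1}G$ and $yG$. By (T2) there are two cases.
\begin{enumerate}
\item[(i)] $z^{-1}\in M$. Then $X(I,J)=P[z^{-1}]P^*$. Intersecting with $G$ shows that $X(I,J)=(I\cap J)P^*$, and in particular $I\cap J\neq\emptyset$.
\item[(ii)] $z\in M\setminus G$. Then $X(I,J)=zP^*$ and $I\cap J=\emptyset$.
\end{enumerate}
Conditions (H2) and (H3) are trivial for pairs which are not linked. In case (i), \eqref{eq-slice} gives $X(\Phi(I),\Phi(J))=\Phi(I\cap J)P^*$, and (H2) follows. In case (ii), $zP^*$ lies in a single set $gtM$, and $t(\Phi(I)\cap\Phi(J))=zP^*\cap tG$ is $zP$ or empty. With \eqref{eq-step} this gives (H3). Finally, if $u^{-1}M\cap v^{-1}M=M$, then $z\in M$, and $P[u]\cap P[v]=zP^*\cap G$ is a cone. By (T1) and (T3) this applies when $u=e$, and when $u\in Mt$ and $v\in Mtg^{-1}$ with $g\notin B$. Sets which are not linked are disjoint, so (H1) holds.

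Conversely, assume (H1)--(H3), and let $I,J\in\cI$. We first claim that
\begin{equation}\label{eq-meet}
I\cap J\neq\emptyset\quad\Longrightarrow\quad X(I,J)=(I\cap J)P^*.
\end{equation}
One inclusion is clear. For the other we use induction on the height of $z\in X(I,J)$, for all pairs at once. Height zero is trivial. Otherwise \eqref{eq-step} gives $z=gtz'$ with $z'\in X(\Phi(g^{-1}I),\Phi(g^{-1}J))$. By (H2), the sets $\Phi(g^{-1}I)$ and $\Phi(g^{-1}J)$ meet in the nonempty set $\Phi(g^{-1}(I\cap J))$. By induction $z'\in\Phi(g^{-1}(I\cap J))P^*$, and so $z\in(I\cap J)P^*$ by \eqref{eq-slice}.

Next we claim that if $I\cap J$ is a cone, then $X(I,J)$ is a cone in $G^*$. We may suppose that $X(I,J)\neq\emptyset$, and use induction on the least height of its elements. If this is zero, then \eqref{eq-meet} applies. Otherwise $I\cap J=\emptyset$. By (H3) and \eqref{eq-step} there is then $g\in G$ with $X(I,J)=gtX(I',J')$, where $I'=\Phi(g^{-1}I)$ and $J'=\Phi(g^{-1}J)$. By (H3) for the pair $g^{-1}I,g^{-1}J$, the set $I'\cap J'$ is a cone, and the inductive hypothesis applies.

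Now let $x,x'\in G^*$ have a common upper bound, and take $y$ as in (T3). By \eqref{eq-slice},
\[
xP^*\cap x'P^*=y\,X\big(P[x^{-1}y],P[x'^{-1}y]\big).
\]
If $yG$ is $xG$ or $x'G$, we can take $y=x$ or $y=x'$. Otherwise we can choose $y$ in its coset so that $x^{-1}y\in Mt$, and then $x'^{-1}y\in Mtg^{-1}$ with $g\notin B$. In each case $P[x^{-1}y]\cap P[x'^{-1}y]$ is a cone by (H1). Hence $xP^*\cap x'P^*$ is a cone, and $(G^*,P^*)$ is quasi-lattice ordered.

For the last statement, Lemma~\ref{lem-ND} shows that (D) implies (H2) and (H3). Conversely, assume (N) and (H2), and let $a,a'\in D_h$. Then $aP\cap a'P\neq\emptyset$ by (N), and so $h\in\Phi(aP)\cap\Phi(a'P)=\Phi(aP\cap a'P)$. Thus $D_h$ meets $aP\cap a'P$, which is (D).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lattice}]
Both alternatives give (D) and hence (N), so for sufficiency we need only check (H1). Under (A1)--(A3), every member of $\cI$ is a cone by Lemma~\ref{lem-A}; this recovers \cite[Theorem~4.1]{aHRT}. If $B=G$, then the second half of (H1) is vacuous. Every element of $M$ then has the form $gt^n$, so the first half follows from Lemma~\ref{lem-weak}.

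For necessity, we have $G=PP^{-1}$, so (D) and (H1) hold, and (H1) implies (W). Suppose that $B\neq G$, and choose $g\in P\setminus B$. Let $h\in G$ and $J=\Phi(hP)$. The sets $J$ and $gJ$ are nested: in a total order all upper sets are nested, and in the lattice-ordered case $gJ\subseteq JP=J$. Since $J\cap gJ$ is a cone by (H1), so is $J$. Lemma~\ref{lem-A} now gives (A1)--(A3).
\end{proof}

\begin{cor}\label{cor-Zn}
An HNN extension of $(\Z^n,\N^n)$ is quasi-lattice ordered if and only if one of the following holds.
\begin{enumerate}
\item Each of $A$ and $B$ has a basis of vectors in $\N^n$ with pairwise disjoint supports, and $\phi$ maps the first basis onto the second.
\item $B=\Z^n$, and the matrix $L$ of $\phi^{-1}$ has the following properties: each nonnegative row has exactly one nonzero entry, and there is $k\in\N^n$ with $(Lk)_i=0$ for the nonnegative rows $i$ and $(Lk)_i<0$ for all other rows.
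\end{enumerate}
\end{cor}

\begin{proof}
A subgroup of $\Z^n$ is closed under coordinatewise maxima if and only if it is closed under minima. Condition (A3) says that $B$ is such a sublattice, and (A2) says the same of $A$. Indeed, a least element of $A\cap(\min(a,a')+\N^n)$ must be $\min(a,a')$; conversely, a nonempty subset of $g+\N^n$ closed under minima has a least element. In a subgroup which is a sublattice, the minimal nonzero positive vectors have disjoint supports, and by repeated subtraction they generate the positive part. So they form a basis. Conversely, a basis as in (1) spans a sublattice. Thus (A1)--(A3) are equivalent to (1).

Let $B=\Z^n$. Then $D_h=Lh-L\N^n$, so (D) says that $L\N^n$ is directed downwards. If it is, then a lower bound $Lk$ for $0$ and the columns of $L$ provides $k$ as in (2). Conversely, given such $k$, any finite subset of $L\N^n$ is bounded below by a large multiple of $Lk$.

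Assume that $k$ exists. We have $h\in\Phi(p+\N^n)$ if and only if $Lh'\geq p$ for some $h'\leq h$. Taking $h'=h-mk$ with $m$ large, we see that this happens exactly when $(Lh)_i\geq p_i$ for all nonnegative rows $i$. If each such row has one nonzero entry, then the solutions in $\N^n$ form a cone, and (W) holds. No row is zero, since $L$ is injective. If a nonnegative row $i$ has positive entries in columns $j\neq j'$, then for $p=e_i$ the vectors $e_j$ and $e_{j'}$ are solutions but $0$ is not, and (W) fails. Now apply Theorem~\ref{thm-lattice}.
\end{proof}

\begin{example}
Let $(G,P)=(\F_n,\F_n^+)$, let $u,s\in P\setminus\{e\}$, and let $\phi:\langle u\rangle\to\langle s\rangle$ send $u$ to $s^{-1}$. (One-relator extensions with descending chains are studied as weak quasi-lattices in \cite{aHNSY}.) We claim that $(G^*,P^*)$ is quasi-lattice ordered exactly when $s$ is not a proper power. For $n=1$ this is \cite[Lemma~2.12]{Sp}. For $n\geq2$ it gives quasi-lattice orders satisfying neither alternative of Theorem~\ref{thm-lattice}.

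Since $A$ is totally ordered, (D) holds. Every nonempty $\Phi(I)$ equals $J=\bigcup_ms^{-m}P$. In the directed Cayley tree of $\F_n$, this is the set of vertices reached by a directed path from the end $\xi=\lim s^{-m}$. As in (T3), the vertices reached from both of two distinct vertices or ends form a cone. So $P\cap gJ$ is always a cone, and $J\cap gJ$ is a cone if $g\xi\neq\xi$. If $g\xi=\xi$, then $J\cap gJ=J$, which is not a cone because $sJ=J$. Thus (H1) holds exactly when $B$ is the whole stabiliser of $\xi$, which is the maximal cyclic subgroup containing $s$.
\end{example}

We finish the section by showing how varied the extensions become when (N) is not assumed.

\begin{prop}\label{prop-universal}
Let $H$ be a group, $\ell:H\to\Z$ a homomorphism, and $S$ the monoid generated by a set $\Sigma\subseteq\ell^{-1}(1)$. Suppose that the elements $rs^{-1}$, for $r\neq s$ in $\Sigma$, are all distinct. Then there is a quasi-lattice ordered group $(G,P)$, with $P$ a free monoid, which has an HNN extension such that $G^*=H*\langle t\rangle$ and $P^*$ is generated by $\Sigma t^{-1}$ and $t$. This extension is quasi-lattice ordered if and only if $(H,S)$ is.
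\end{prop}

\begin{proof}
Extend $\ell$ to $H*\langle t\rangle$ by $\ell(t)=1$. Let $G=A=B$ be its kernel, and let $\phi(g)=t^{-1}gt$. Then $G^*=H*\langle t\rangle$. The monoid $P$ generated by $\Sigma t^{-1}$ is free, by the normal form for free products.

The order on $G^*$ is reachability in the Cayley graph for $\Sigma t^{-1}\cup\{t\}$. The \emph{block} of a coset $xH$ has vertices $xH\cup xHt^{-1}$ and edges $yt^{-1}\to y\to yst^{-1}$ for $y\in xH$ and $s\in\Sigma$. Each edge lies in one block, and the vertex $x$ lies in the blocks of $xH$ and $xtH$. So the incidence graph of vertices and blocks is a subdivided Bass--Serre tree of $H*\langle t\rangle$.

Suppose that $x\neq y$ have a common upper bound, and let $x=v_0,\dots,v_m=y$ be the elements of $G^*$ on the geodesic in this tree. Given directed paths from $x$ and $y$ to any common upper bound, each $v_j$ lies on one of them. Hence every common upper bound dominates all the $v_j$, and $x\leq v_i$ and $y\leq v_{i+1}$ for some $i$. So $x,y$ have the same common upper bounds as $v_i,v_{i+1}$, which lie in one block. All paths from that block to a given vertex pass through the nearest vertex of the block. So every common upper bound dominates one in the block. Also, a directed path between two vertices of a block stays in it. Therefore bounded pairs have least upper bounds in the whole graph if and only if they do in a block.

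A block is obtained from $(H,S)$ by replacing each $h$ by the chain $ht^{-1}<h$, ordered lexicographically. It has least upper bounds for bounded pairs exactly when $(H,S)$ does, which proves the last assertion. The same reduction applies after deleting the edges labelled $t$. A block then has no directed paths of length two. Distinct $h,h'\in H$ have at most one common upper bound in it, because $hr=h's$ gives $rs^{-1}=h^{-1}h'$. Hence $(G,P)$ is quasi-lattice ordered.
\end{proof}

\section{Amenability and nuclearity for $(G^*,P^*)$}\label{sec-amen}

For $k\geq1$, let $\cS_k$ be the set of stabilisers of directed paths of length $k$ in the Bass--Serre tree. Thus $\cS_1$ consists of the conjugates of $A$ in $G^*$, and $\cS_2$ of the conjugates of the groups $B\cap gAg^{-1}$ with $g\in G$. This section is devoted to the next two theorems.

\begin{thm}\label{thm-tree}
Suppose that $(G^*,P^*)$ is weakly quasi-lattice ordered, and fix $k\geq1$.
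\begin{enumerate}
\item Let $(G,P)$ be amenable. Then $(G^*,P^*)$ is amenable if and only if $\pi_T$ is faithful on $C^*(G^*,P^*)_H$ for every $H\in\cS_k$.
\item $C^*(G^*,P^*)$ is nuclear if and only if $C^*(G,P)$ is nuclear and $C^*(G^*,P^*)_H$ is nuclear for every $H\in\cS_k$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-inherit}
Suppose that $(G^*,P^*)$ is weakly quasi-lattice ordered, and that either
\begin{enumerate}
\item[(a)] $\phi^{-1}(B\cap PP^{-1})\subseteq PP^{-1}$; or
\item[(b)] $A$ is amenable, or more generally all groups in some $\cS_k$ are amenable.
\end{enumerate}
Then $C^*(G^*,P^*)$ is nuclear if and only if $C^*(G,P)$ is nuclear. If $(G,P)$ is amenable, then so is $(G^*,P^*)$, and in case \textup{(a)} the converse holds.
\end{thm}

We use a Wold decomposition relative to the height map. The part of finite height is governed by $(G,P)$. On the remaining part we average along directed rays, adapting the familiar argument for the action of a group on the boundary of a tree (see \cite[Chapter~5]{BO}).

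In the following three lemmas $(G^*,P^*)$ is weakly quasi-lattice ordered, $\pi$ is a unital representation of $\cA=C\otimes_{\max}C^*(G^*,P^*)$ on $\cH$, and $W_x=\pi(w_x)$. Let $V=\{v:o\preceq v\}$, and for $v\in V$ put
\[
Q_v=\bigvee\{W_xW_x^*:x\in P^*,\ v\preceq xG\}.
\]
These projections commute with one another, with $\pi(C)$, and with each $W_xW_x^*$. By (T2) and covariance, distinct vertices of equal height give orthogonal projections. The projections
\[
Q_n:=\sum_{v\in V,\ \theta(v)=n}Q_v=\bigvee\{W_xW_x^*:x\in P^*,\ \theta(x)=n\}
\]
decrease from $Q_0=1$ to a strong limit $Q_\infty$.

\begin{lemma}\label{lem-proj}
Let $p\in P^*$. Then $Q_{pv}W_p=W_pQ_v$ for $v\in V$, and $Q_uW_p=0$ if $u\in V\setminus pV$ and $\theta(u)\geq\theta(p)$. Hence $Q_{n+\theta(p)}W_p=W_pQ_n$, and $Q_\infty$ commutes with $\pi(\cA)$.
\end{lemma}

\begin{proof}
Let $u\in V$ with $\theta(u)\geq\theta(p)$. By covariance,
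\[
Q_uW_pW_p^*=\bigvee\{W_{py}W_{py}^*:y\in P^*,\ u\preceq pyG\}.
\]
If there is such a $y$, then $pG\preceq u$ by (T2), so $u\in pV$. If $u=pv$, then the right-hand side is $W_pQ_vW_p^*$. The remaining assertions follow by summing over $u$ and letting $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem-finite}
If $(G,P)$ is $C$-amenable and $a\in\ker\Lambda$ is positive, then $\pi(a)(1-Q_\infty)=0$.
\end{lemma}

\begin{proof}
Put $R=1-Q_1$. Then $R$ commutes with $W_p$ for $p\in P$, and $RW_x=0$ when $\theta(x)>0$. If $p,q\in P$ have a common upper bound in $P$, then their joins in $P$ and in $P^*$ agree. If they do not, then their join in $P^*$ is $\infty$ or has positive height. So $p\mapsto W_p|_{R\cH}$ is a covariant representation of $(G,P)$.

For a finite sum $b=\sum c_iw_{x_i}w_{y_i}^*$, let $b_0\in C\otimes_{\max}C^*(G,P)$ be the sum of the terms with $x_i,y_i\in P$. Then $R\pi(b)R$ is the image of $b_0$ under a representation. The compression of $\Lambda(b)$ to $\cK\otimes\ell^2(P)$ is $(\id\otimes\pi_T)(b_0)$, and has norm $\|b_0\|$ by $C$-amenability. Thus $\|R\pi(b)R\|\leq\|\Lambda(b)\|$, and by continuity this holds for all $b\in\cA$.

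Taking $b=w_x^*aw_x$ gives $\pi(a)W_xR=0$ for all $x\in P^*$. If $\theta(x)=n$, then $W_xR=(1-Q_{n+1})W_x$ by Lemma~\ref{lem-proj}, and the ranges of these operators span a dense subspace of $(Q_n-Q_{n+1})\cH$. Summing over $n$ gives the result.
\end{proof}

\begin{lemma}\label{lem-infinite}
If every $H\in\cS_k$ is $C$-regular and $a\in\ker\Lambda$ is positive, then $\pi(a)Q_\infty=0$.
\end{lemma}

\begin{proof}
Restricting to $Q_\infty\cH$, we may suppose that $Q_n=1$ for all $n$. Let $Z$ be the set of directed paths of length $k$, let $U$ be the permutation representation of $G^*$ on $\ell^2(Z)$, and put $\sigma=\pi\otimes U$. By \eqref{eq-regular} all diagonal entries of the positive operator $\sigma(a)$ vanish, so $\sigma(a)=0$.

For $v\in V$ with $\theta(v)\geq k$, let $\zeta(v)\in Z$ consist of the last $k$ edges of the path from $o$ to $v$. Then $\zeta$ is injective, and $\zeta(pv)=p\zeta(v)$ for $p\in P^*$. For $n\geq k$, the formula
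\[
S_n\xi=\sum_{v\in V,\ \theta(v)=n}Q_v\xi\otimes\epsilon_{\zeta(v)}
\]
defines isometries $S_n:\cH\to\cH\otimes\ell^2(Z)$ with orthogonal ranges. They intertwine $\pi$ and $\sigma$ on $C$ and on each $w_qw_q^*$. Lemma~\ref{lem-proj} gives $\sigma(w_p)S_n=S_{n+\theta(p)}W_p$. For $n\geq k+\theta(q)$ we therefore have
\[
\sigma(w_q)^*S_n=\sigma(w_q)^*S_nW_qW_q^*=S_{n-\theta(q)}W_q^*.
\]
So if $b=cw_pw_q^*$ and $d=\theta(p)-\theta(q)$, then $\sigma(b)S_n=S_{n+d}\pi(b)$ for large $n$. For large $m$, the isometry $Y_m=m^{-1/2}\sum_{n=m+1}^{2m}S_n$ thus satisfies
\[
Y_m^*\sigma(b)Y_m=(1-|d|/m)\pi(b).
\]
By linearity and density, $Y_m^*\sigma(b)Y_m\to\pi(b)$ for all $b\in\cA$. In particular $\pi(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tree}]
Apply Lemmas~\ref{lem-finite} and~\ref{lem-infinite} to a faithful $\pi$. They show that $(G^*,P^*)$ is $C$-amenable whenever $(G,P)$ is $C$-amenable and all $H\in\cS_k$ are $C$-regular. Taking $C=\C$ gives the nontrivial direction of (1). Letting $C$ vary and using Lemma~\ref{lem-nuclear} gives sufficiency in (2). Conversely, suppose that $C^*(G^*,P^*)$ is nuclear. Each $C^*(G^*,P^*)_H$ is the range of a conditional expectation, and so is nuclear. Since $P^*\cap\ker\theta=P$, Lemma~\ref{lem-down} shows that $C^*(G,P)$ is nuclear.
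\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inherit}]
Case (b) follows from Theorem~\ref{thm-tree} and Lemmas~\ref{lem-coamenable} and~\ref{lem-nuclear}.

Assume (a), which is (N), and let $x,y\in P^*$ have a common upper bound. By (T2) we may suppose that $y\in xM$. By \eqref{eq-slice} the sets $P[x^{-1}y]$ and $P$ are linked, so by Lemma~\ref{lem-ND} they have a common element $p$. Then $yp$ is a common upper bound for $x$ and $y$, and hence $\theta(x\vee y)=\theta(y)=\max\{\theta(x),\theta(y)\}$. So Theorem~\ref{thm-control} applies to $\theta:(G^*,P^*)\to(\Z,\N)$, whose kernel has positive cone $P$. This gives everything except the converse for amenability.

For that we use a theorem of Laca and Li \cite{LL}: amenability in Nica's sense passes from a right LCM monoid to a right LCM submonoid which is closed under factorisation and whose inclusion preserves orthogonality. Here the first condition says that $x,y\in P^*$ and $xy\in P$ imply $x,y\in P$, which is clear from heights. The second says that $p,q\in P$ and $pP\cap qP=\emptyset$ imply $pP^*\cap qP^*=\emptyset$, which follows from Lemma~\ref{lem-ND}.
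\end{proof}

\begin{example}
Take $H=\Z^2$ and $\Sigma$ its standard basis in Proposition~\ref{prop-universal}. We find that $\langle a,b,t\mid atb=bta\rangle$ is quasi-lattice ordered by the monoid generated by $a$, $b$ and $t$. This pair is also the HNN extension of $(\F_2,\F_2^+)$ over cyclic subgroups given by $\phi(a^{-1}b)=ba^{-1}$. The join $a\vee b$ exists and has height one, so the height map is not controlled in any of the senses above. Nevertheless Theorem~\ref{thm-inherit}(b) applies. Since $C^*(\F_2,\F_2^+)$ is the nuclear Toeplitz--Cuntz algebra, the extension is amenable and has a nuclear $C^*$-algebra.
\end{example}

Our last example shows that Theorem~\ref{thm-inherit} fails if both (a) and (b) are dropped. The monoid in it is a Garside monoid of a kind considered in \cite{DP}, and the obstruction to amenability is the one used in \cite{N,CrL}. We verify both directly.

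\begin{example}\label{ex-counter}
Let $G$ be any group containing a free group $\F_2=\langle a,b\rangle$, and let $P=\F_2^+$. Then $(G,P)$ is quasi-lattice ordered and amenable, and $C^*(G,P)$ is nuclear. Take $A=B=G$ and $\phi(g)=(ab)g(ab)^{-1}$, so that (A2) and (A3) hold. We claim that $(G^*,P^*)$ is quasi-lattice ordered but not amenable.

The element $z=tab$ is central, $G^*=G\times\langle z\rangle$, and $P^*$ is generated by $a$, $b$ and $cz$, where $c=(ab)^{-1}$. The Cayley graph of $\F_2$ for $a,b,c$ is an edge-disjoint union of directed triangles $g\to ga\to gab\to g$, and the incidence graph of vertices and triangles is a tree. Let $d(g,h)$ be the least number of edges labelled $c$ on a directed path from $g$ to $h$. Going round a triangle adds one such edge, so
\[
gz^m\leq hz^n\iff m+d(g,h)\leq n.
\]
The function $d$ is additive along geodesics of the tree, and $d(v,v')+d(v',v)=1$ for distinct vertices of a triangle.

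Let $gz^m$ and $g'z^{m'}$ be incomparable elements of $\F_2\times\langle z\rangle$, and let $g=v_0,\dots,v_r=g'$ be the elements of $\F_2$ on the geodesic from $g$ to $g'$. The integer $m+d(g,v_i)-m'-d(g',v_i)$ is negative at $i=0$, is positive at $i=r$, and increases by one at each step. So for some $i$ we have $m+d(g,v_i)=m'+d(g',v_i)=:j$, and $v_iz^j$ is a common upper bound. If $hz^n$ is another, then $v_i$ lies on the geodesic to $h$ from $g$ or from $g'$, and so $n\geq j+d(v_i,h)$. Thus any two elements of $\F_2\times\langle z\rangle$ have a least upper bound. Elements in different left cosets of this subgroup have no common upper bound. Hence $(G^*,P^*)$ is quasi-lattice ordered.

Since all joins in $P^*$ exist, $p\mapsto1$ is covariant. If $(G^*,P^*)$ were amenable, there would be a state $\omega$ on $B(\ell^2(P^*))$ with $\omega(T_p)=1$ for all $p\in P^*$. Then $\omega(T_p^*XT_p)=\omega(X)$ for every operator $X$. Applying $\omega$ to the operators of multiplication by $f|_{P^*}$, for $f\in\ell^\infty(\F_2\times\langle z\rangle)$, would give a left-invariant mean on $\F_2\times\Z$. This is impossible. So $(G^*,P^*)$ is not amenable, and $C^*(G^*,P^*)$ is not nuclear by Lemma~\ref{lem-nuclear}.
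\end{example}

Thus amenability is always inherited over an amenable associated subgroup, and can be lost over every group containing $\F_2$. We do not know whether it can be lost over every nonamenable group, nor whether amenability of $(G^*,P^*)$ implies that of $(G,P)$ when (N) fails.

\end{document}
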